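\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ger}{\mathcal{G}er}
\newcommand{\Hy}{\mathcal{H}ycom}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\Br}{\mathcal{B}r}
\newcommand{\FM}{\mathit{FM}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nr}{\mathbb{R}}
\newcommand{\nz}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Swiss-Cheese Operad of Stable Surfaces}
\author{Claude}
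\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operad of Deligne--Mumford spaces of Riemann surfaces with
boundary, which governs open Gromov--Witten theory. We describe the
algebras over its homology in all genera. Unlike its closed part, the
operad is not formal, and we determine which closed classes become
Massey products: the fundamental class of genus $g$ with $h\ge1$ marked
boundary circles does so if and only if $h\ge g$. For disks we describe
the algebras at the chain level, as homotopy Gerstenhaber morphisms from
an F-manifold to a Hochschild complex. It follows that every solution of
the open WDVV equations which is nonlinear in the boundary variable
comes from a homotopy algebra over the operad of stable disks.
\end{abstract}

\maketitle

\section*{Introduction}

Voronov \cite{vor} introduced the Swiss-cheese operad as a model for
open-closed string theory in genus zero. He described the algebras over
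its homology and proposed a notion of homotopy algebra. Livernet
\cite{liv} and Idrissi and Vieira \cite{iv} later showed that the
operad is not formal, so that the homology does not determine the
homotopy theory.

Enumerative geometry requires all genera and the Deligne--Mumford
compactification. For closed strings, three facts describe the
resulting structure. Algebras over the homology of the spaces
$\Mb_{g,n}$ are the cohomological field theories of Kontsevich and
Manin \cite{km}. The operad of these spaces is formal, by a theorem of
Guill\'en Santos, Navarro, Pascual, and Roig \cite{gnpr}. And every
solution of the WDVV equations comes from a theory of genus zero
\cite{km,get}.

Open Gromov--Witten theory has its own WDVV equations \cite{hs,st}.
Their solutions are expected to be the correlators of some kind of open
cohomological field theory \cite{abb,hur}. Recently Hirschi and
Hugtenburg \cite{hh} constructed, for Lagrangian submanifolds, field
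theories over the chains on the moduli spaces of stable surfaces with
boundary. In this paper we find what becomes of the three facts for
these spaces.

First, an algebra over the homology is no more than a closed theory and
a Frobenius algebra over it satisfying the Cardy condition
(Theorem~\ref{homology}). Second, formality fails, with nontrivial
Massey products in every genus. We compute them in terms of
$\psi$-classes on the open moduli space $\MM_{g,n}$
(Theorem~\ref{massey} and Corollary~\ref{threshold}). Third, the chain
operad of disks has an explicit model (Theorem~\ref{disks}), over which
solutions of the open WDVV equations do come from algebras
(Theorem~\ref{wdvv}).

The degree zero part of Theorem~\ref{homology} is a version of the
classification of open-closed topological field theories \cite{ms,dm}.
The relation between homotopy Gerstenhaber algebras and F-manifolds is
due to Merkulov \cite{mer}. The proof of Theorem~\ref{disks} uses the
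description of $\Mb_{0,n}$ as a homotopy quotient \cite{kms,dc} and a
form of Kontsevich's Swiss-cheese conjecture \cite{kon,dtt,tho}. We do
not classify chain-level algebras in positive genus, and the last two
sections treat disks as an ordinary operad, without the cyclic
structure.

\section{The operad of stable surfaces}

We use modular operads \cite{gk} with two colors, closed and open.
Chains and homology are those of coarse moduli spaces, with rational
coefficients until Section~\ref{sec:disks}.

A \emph{type} $\tau$ is a connected compact oriented surface with
labeled marked points, up to orientation-preserving homeomorphism. We
write $g$ for its genus, $h$ for the number of boundary circles, and
$l$ and $k$ for the numbers of interior and boundary marked points. The
circles are not labeled, and some may be \emph{empty}, that is, carry
no marked point. Put
\[
n=l+h, \qquad \chi(\tau)=4g+2h+2l+k-4.
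\]
For $\chi(\tau)>0$ let $\Mb(\tau)$ be the moduli space of stable
bordered Riemann surfaces of type $\tau$, see \cite{liu,hvz}. It is a
compact connected orbifold with corners, equal to $\Mb_{g,l}$ if $h=0$.

A stable surface may have interior nodes, boundary nodes, and empty
circles shrunk to points. An interior node has a complex smoothing
parameter. The other two degenerations have a parameter in
$[0,\infty)$. We admit one more type $e$, the disk with one interior
point and empty boundary, and let $\Mb(e)$ be a point. A shrunk circle
is then an interior node at which $e$ is attached.

A \emph{graph} $\Gamma$ is a connected graph with closed and open edges
and legs, together with a type $\tau_v$ at each vertex, whose marked
points are the flags at $v$. We exclude the graph joining $e$ to $e$.
Identifying marked points along the edges gives a map
\[
\Mb(\Gamma)=\prod_v\Mb(\tau_v)\longrightarrow\Mb(\tau),
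\]
and we say that $\Gamma$ has type $\tau$. Since
$\chi(\tau)=\sum\chi(\tau_v)$, there are finitely many graphs of each
type. These maps make $\Mb$ into a modular operad graded by types, the
\emph{operad of stable surfaces}. Its chains $C_\bullet(\Mb)$ and its
homology $H_\bullet(\Mb)$ are operads of the same kind.

Call an interior node, or a closed edge, \emph{peripheral} if it cuts
off a piece whose type is a disk with no interior point but the node.
Suppose $2g-2+n>0$. Number the circles of $\tau$, and for each of them
fix a smooth disk with one interior point and the marked points of that
circle. Attaching these disks to the first $h$ points of a stable curve
gives a map
\[
\iota:\Mb_{g,n}\longrightarrow\Mb(\tau).
\]

\begin{prop}\label{retract}
If $2g-2+n>0$ and $\tau$ has $h_0$ empty circles, then $\iota$ induces
an isomorphism
$H_\bullet(\Mb_{g,n})_{\Sigma_{h_0}}\cong H_\bullet(\Mb(\tau))$.
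If $2g-2+n\le0$, then $\Mb(\tau)$ is contractible.
\end{prop}

\begin{proof}
Label the empty circles and remove the surfaces with a boundary node.
The first operation is undone by the quotient by $\Sigma_{h_0}$. The
second removes part of the boundary of an orbifold with corners and
does not change the homotopy type. Call the result $X$.

If $2g-2+n\le0$, then $\tau$ is a disk with at most one interior point
or an annulus with none. For a disk, $X$ is an open simplex. For an
annulus, it is a product of open simplices with $\nc$, or with
$[0,\infty)$ if a circle is empty.

In the other cases, stratify $X$ by the graph of nonperipheral nodes.
The smoothing parameters of these nodes are complex normal coordinates
to the strata. The map $\iota$ is transverse to the strata and pulls
them back to the usual strata of $\Mb_{g,n}$. By the Thom isomorphism
and the five lemma, it suffices to show that $\iota$ is a homology
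isomorphism on each stratum. A stratum is a finite quotient of a
product of top strata of other types. So we need only treat
$\iota:\MM_{g,n}\to Y$, where $Y$ consists of the surfaces all of whose
nodes are peripheral.

Forgetting all but one point on each nonempty circle is a fibration
with contractible fibers, so we may assume that no circle has more than
one point. Give the main component of the surface its hyperbolic metric
with geodesic boundary and with cusps at the interior points and nodes.
In Fenchel--Nielsen coordinates, the Teichm\"uller cover of $Y$ is
\begin{equation}\label{fn}
\nr^{6g-6+2n}\times[0,\infty)^{h_0}\times\nc^{h-h_0}.
\end{equation}
An empty circle contributes its length. A nonempty circle contributes
its length and the position of its marked point, as polar coordinates.
Length zero means a peripheral node. The locus where all $h$ lengths
vanish is the Teichm\"uller cover of $\MM_{g,n}$. Both covers are
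contractible, and the mapping class group of the $n$-punctured surface
acts properly on them. Hence $\iota:\MM_{g,n}\to Y$ is a rational
homology isomorphism.
\end{proof}

\section{Algebras over the homology}

An \emph{algebra} over $H_\bullet(\Mb)$ is a pair $(V,A)$ of
finite-dimensional graded vector spaces with nondegenerate symmetric
pairings, together with equivariant maps
\[
H_\bullet(\Mb(\tau))\longrightarrow(V^{\otimes l}\otimes A^{\otimes k})^*
\]
which take gluing to contraction. We suppress Koszul signs.

The closed types make $V$ a \emph{cohomological field theory}, not
necessarily unital. We write it as a system of maps
$\Omega_{g,n}:V^{\otimes n}\to H^\bullet(\Mb_{g,n})$, and denote by
$vv'$ the commutative product defined by $\Omega_{0,3}$. The next
theorem says what the other types add. In it $a_i$ and $a^i$ are dual
bases of $A$, and $f^*$ is the adjoint of $f$.

\begin{thm}\label{homology}
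An algebra over $H_\bullet(\Mb)$ is the same as a cohomological field
theory on $V$, an associative product on $A$ for which the pairing is
invariant, a linear map $f:V\to A$, and an element $e\in V$, such that
\begin{align}
f(v)\,a&=a\,f(v), & f(v)f(v')&=f(vv'),\label{central}\\
\textstyle\sum a_i\,a\,a^i&=ff^*(a),\label{cardy}\\
\textstyle\sum a_ia^i&=f(e), & f^*f(v)&=ve.\label{window}
\end{align}
For a word $w$ in elements of $A$, let $[w]$ be $f^*$ of the product of
its letters, and put $[\emptyset]=e$. If $2g-2+n>0$, the correlator of
a surface with boundary words $w_1,\dots,w_h$ is
\begin{equation}\label{normal}
\Omega_{g,n}([w_1],\dots,[w_h],v_1,\dots,v_l).
\end{equation}
\end{thm}

\begin{proof}
The product, the map $f$, and the element $e$ come from the disks with
$(l,k)=(0,3)$, $(1,1)$, and $(1,0)$. Associativity and each of the
relations \eqref{central}--\eqref{window} compare two points of one
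connected space $\Mb(\tau)$, so they hold in $H_\bullet(\Mb)$. Let $P$
be the modular operad generated by the closed part of $H_\bullet(\Mb)$
and these three disks, subject to these relations. We must show that
$P\to H_\bullet(\Mb)$ is an isomorphism.

Call the elements of $P$ described by \eqref{normal} \emph{normal
forms}. For $(g,n)=(0,2)$ use the same formula, with the pairing as
$\Omega_{0,2}$. For a disk without interior points, which we call
\emph{plain}, use $\langle b_1\cdots b_{k-1},b_k\rangle$. By
\eqref{central}, $[w]$ is cyclically invariant, and \eqref{normal} is
symmetric in the empty circles. By Proposition~\ref{retract} the normal
forms of each type therefore map bijectively onto the homology. They
include the generators, so it remains to show that they are closed
under gluing. We write identities in $P$ as identities between
operations.

For gluing at interior points there is nothing to prove. Attaching a
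plain disk to another surface concatenates words. Gluing a plain disk
to itself gives $\langle[w],[w']\rangle$, by \eqref{cardy} and
\eqref{window}. All other cases follow from the identities
\begin{align}
\textstyle\sum\langle[wa_i],v\rangle\langle[a^iw'],v'\rangle
&=\langle[ww'],vv'\rangle,\label{merge}\\
\textstyle\sum[wa_iw'a^i]&=[w][w'],\label{split}
\end{align}
for points on different circles and on the same circle, respectively.
Indeed, these identities replace a gluing at the boundary by the
attachment of a three-pointed sphere.

The left side of \eqref{merge} is $\langle f(v)w,w'f(v')\rangle$. It
equals the right side by \eqref{central} if $ww'$ is nonempty, and by
\eqref{window} otherwise. In \eqref{split}, we have
$\sum a_iw'a^i=f([w'])$ by \eqref{cardy} or \eqref{window}. So the left
side is $f^*(w f([w']))$. This equals $[w][w']$ by \eqref{central} if
$w$ is nonempty, and by \eqref{window} otherwise.
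\end{proof}

\begin{rem}
Relations \eqref{central} are those of a Swiss-cheese algebra
\cite{vor}, and \eqref{cardy} is the Cardy condition. If $A$ has a
unit, then $e=f^*(1)$ satisfies \eqref{window}. By \eqref{normal}, the
open sector has no homological correlators of its own beyond the
product, $f$, and $e$.
\end{rem}

\section{Massey products}

Every class of positive degree on a bordered type is obtained by gluing
along peripheral edges. We now ask which classes can be obtained, up to
homotopy, without them.

For a differential graded (dg) modular operad $P$ graded by types, put
\[
BP(\tau)=\bigoplus_\Gamma\bigl(P(\Gamma)\otimes\det E(\Gamma)\bigr)_{\Aut\Gamma}.
\]
The sum is over the graphs of type $\tau$ with no peripheral edge. Here
$P(\Gamma)=\bigotimes_vP(\tau_v)$, and $\det E(\Gamma)$ is the
orientation line of the set of edges, placed in degree $|E(\Gamma)|$.
The differential is the sum of the internal one and of the contractions
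of edges. Contracting an edge does not change which of the other edges
are peripheral, so $BP$ is a subcomplex of the bar construction, the
dual of the Feynman transform \cite{gk}. The graph without edges gives
an inclusion $P(\tau)\subset BP(\tau)$.

\begin{df}
A class in $H_\bullet(P(\tau))$ is \emph{decomposable} if it is a sum
of gluings of homology classes along a nonperipheral edge. It is a
\emph{Massey product} if it vanishes in $H_\bullet(BP(\tau))$.
\end{df}

This imitates the description of matric Massey products in a dg algebra
by the bar construction. For Massey products in modular operads, see
\cite{war}.

Filtering by the number of edges shows that $B$ preserves
quasi-isomorphisms. Hence both notions are invariant under
quasi-isomorphisms. If $P$ has zero differential, then $BP$ is graded
by the number of edges, and the two notions agree. Thus \emph{in a
formal operad every Massey product is decomposable}.

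\begin{lem}\label{bar}
Let $N\subset\Mb(\tau)$ be the set of surfaces with a nonperipheral
node. Then
$H_\bullet(BC_\bullet(\Mb)(\tau))\cong H_\bullet(\Mb(\tau),N)$,
compatibly with the maps from $H_\bullet(\Mb(\tau))$.
\end{lem}

\begin{proof}
We use the construction of Boardman and Vogt \cite{bv}. Let $T$ be
glued from the spaces $\Mb(\Gamma)\times[0,1]^{E(\Gamma)}$, for
$\Gamma$ as above, by isomorphisms of graphs and contraction of edges
of length $0$. A point of $T$ is a stable surface $\Sigma$ with a
length at each nonperipheral node. Let $T_1$ be the subspace where some
length equals $1$.

The fiber of $T\to\Mb(\tau)$ over $\Sigma$ is a cube modulo
$\Aut\Sigma$. The fiber of $T_1\to N$ is the union of the faces through
$(1,\dots,1)$, modulo the same group. These fibers are contractible,
and all the spaces are compact and locally contractible. By the
Vietoris--Begle theorem,
$H_\bullet(T,T_1)\cong H_\bullet(\Mb(\tau),N)$.

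The shuffle product with the fundamental chains of the intervals
defines a chain map $BC_\bullet(\Mb)(\tau)\to C_\bullet(T,T_1)$. Filter
the source by the number of edges and the target by the number of
nonzero lengths. The homology of the $p$th graded piece on either side
is the sum of
$(H_\bullet(\Mb(\Gamma))\otimes\det E(\Gamma))_{\Aut\Gamma}$ over the
graphs with $p$ edges. So the map is a quasi-isomorphism.
\end{proof}

If a circle has two or more marked points, \eqref{normal} shows that
every class is decomposable by splitting off a plain disk. We take one
point on each circle.

\begin{thm}\label{massey}
Let $\tau$ have $h\ge1$ circles, each with exactly one marked point,
and let $2g-2+n>0$. For $x\in H^\bullet(\Mb_{g,n})$ put
$\widehat x=\iota_*(x\cap[\Mb_{g,n}])$. Then $\widehat x$ is a Massey
product in $C_\bullet(\Mb)$ if and only if
\[
\psi_1\cdots\psi_h\,x=0\quad\text{in } H^\bullet(\MM_{g,n}).
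\]
If $(g,n)\ne(0,3)$, then $\widehat x$ is decomposable if and only if
$x=0$ in $H^\bullet(\MM_{g,n})$.
\end{thm}

\begin{proof}
The complement of $N$ is the space $Y$ from the proof of
Proposition~\ref{retract}. It is an orbifold without boundary, and
$\iota^{-1}(Y)=\MM_{g,n}$ is a closed suborbifold of it. The smoothing
parameter of the $i$th peripheral node lies in the tensor product of
the two tangent lines at the node. The tangent line to the disk is
trivialized by the direction toward its marked point. So the normal
bundle of $\MM_{g,n}$ in $Y$ is complex, with Euler class
$(-1)^h\psi_1\cdots\psi_h$. In particular the mapping class group
preserves the orientation of \eqref{fn}, and $Y$ is oriented.

Poincar\'e duality and restriction give isomorphisms
\[
H_j(\Mb(\tau),N)\cong H^{\dim Y-j}(Y)\cong H^{\dim Y-j}(\MM_{g,n}).
\]
By the self-intersection formula, they send the image of $\widehat x$
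to the product of $x$ and the Euler class. Now Lemma~\ref{bar} gives
the first assertion.

The kernel of $H^\bullet(\Mb_{g,n})\to H^\bullet(\MM_{g,n})$ is spanned
by the push-forwards along the gluing maps of the boundary divisors
\cite[8.2.8]{del}. For such classes $\widehat x$ is decomposable along
a closed edge.

Conversely, consider a gluing along one nonperipheral edge with result
of type $\tau$. If the edge is closed, the result is pushed forward
from a boundary divisor. If it is open, no vertex is a plain disk:
otherwise $\tau$ would have a circle with two marked points, or would
have $(g,n)=(0,2)$. So \eqref{merge} or \eqref{split} applies, and the
result is pushed forward from a stratum of curves with a three-pointed
rational component. This is a boundary stratum unless $(g,n)=(0,3)$.
\end{proof}

\begin{cor}\label{threshold}
For $\tau$ as in Theorem~\ref{massey}, the class $\iota_*[\Mb_{g,n}]$
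is a Massey product if and only if $h\ge g$. It is indecomposable if
$(g,n)\ne(0,3)$. Hence $C_\bullet(\Mb)$ has indecomposable Massey
products in every genus. Neither it nor its suboperad of disks and
spheres is formal.
\end{cor}

\begin{proof}
We must decide when $\psi_1\cdots\psi_h$ vanishes on $\MM_{g,n}$. For
$g\le1$ each $\psi_i$ is a combination of boundary divisors. For
$g\ge2$, Ionel's theorem \cite{ion} says that every monomial of degree
at least $g$ in the $\psi$-classes vanishes in $H^\bullet(\MM_{g,n})$.

Let $1\le h<g$. It suffices to show that
$y=\psi_1^{g-h}\psi_2\cdots\psi_h$ is nonzero on $\MM_{g,n}$. As in
\cite{bsz}, pair it with $z=\lambda_g\lambda_{g-1}\psi_2\cdots\psi_n$.
The class $\lambda_g\lambda_{g-1}$ vanishes on every boundary divisor
except those with a rational tail. On a tail with $r$ marked points,
$z$ contains at least $r-1$ classes $\psi_i$, while
$\dim_\nc\Mb_{0,r+1}=r-2$. Thus $z$ vanishes on all boundary divisors.
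If $y$ vanished on $\MM_{g,n}$, we would have $\int yz=0$. But
$yz=\lambda_g\lambda_{g-1}\prod\psi_i^{k_i}$ with all $k_i\ge1$ and
$\sum k_i=g-2+n$, and for such exponents \cite{gp,lx}
\[
\int_{\Mb_{g,n}}\lambda_g\lambda_{g-1}\prod\psi_i^{k_i}
=\frac{(2g+n-3)!\,|B_{2g}|}{2^{2g-1}(2g)!\prod(2k_i-1)!!}\ne0 .
\]

The other assertions follow from Theorem~\ref{massey}. For disks, take
$g=0$, $h=1$, $l=3$, and note that all graphs of this type are trees of
disks and spheres.
\end{proof}

\begin{rem}
For $g=0$ and $h=1$, the corollary says that a closed genus-zero
correlator followed by $f$ is homotopic to a sum of compositions of
smaller operations. This is the shape of the open WDVV equation
\eqref{owdvv} below. In genus $g$, such a relation for the fundamental
class exists in the operad exactly when there are at least $g$ circles.
\end{rem}

\section{Homotopy algebras over stable disks}\label{sec:disks}

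From now on the ground field is $\nr$. Let $\Db$ be the two-colored
operad with closed part $\Mb_0=\{\Mb_{0,l+1}\}$ and open part
$\Db(l,k)$, $2l+k\ge2$. Here $\Db(l,k)$ consists of the stable disks
with $l$ interior inputs, $k$ boundary inputs in their standard order,
and a boundary output. We adjoin an identity in each color. In the
terminology of \cite{vor}, this is a relative operad over $\Mb_0$.

Let $K$ be the compactified Swiss-cheese operad of
\cite[Section 4]{vor}, also with the boundary inputs in order. Its
closed part is the Fulton--MacPherson operad $\FM$. Forgetting the
tangent directions at the interior nodes gives a morphism $K\to\Db$. We
first identify its closed part.

The hypercommutative operad $\Hy=H_\bullet(\Mb_0)$ is generated by the
fundamental classes $\mu_n$, of degree $2n-4$. Its relations say that
\begin{equation}\label{product}
a\circ_tb=\sum_{n\ge2}\frac1{(n-2)!}\,\mu_n(a,b,t,\dots,t)
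\end{equation}
is associative \cite{get}. Let $\Ger_\infty$ be the minimal resolution
of the Gerstenhaber operad $\Ger$. It has a \emph{weight} grading in
which the product has weight $0$ and the bracket weight $1$. A
generator of arity $n$ and weight $j$ has degree $n-2+j$. The
generators of weight $n-2$ are spanned by the permutations of one
operation $\nu_n(a,b;t_1,\dots,t_{n-2})$, often written
$m_{2,1,\dots,1}$. It is symmetric in $a,b$ and in the $t_i$. When all
other generators and the differential act by zero, the relations of
$\Ger_\infty$ include the associativity of \eqref{product}, with
$\nu_n$ in place of $\mu_n$.

\begin{prop}\label{closed}
Sending $\nu_n$ to $\mu_n$ and the other generators to zero defines a
morphism $\varphi:\Ger_\infty\to\Hy$. It is a model of
$C_\bullet(\FM)\to C_\bullet(\Mb_0)$.
\end{prop}

\begin{proof}
The map $\FM\to\Mb_0$ extends to the framed operad $\FM\rtimes S^1$,
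sending $S^1$ to a point. On chains it therefore factors through the
homotopy quotient of $C_\bullet(\FM\rtimes S^1)$ by $C_\bullet(S^1)$.
By \cite{gs}, Kontsevich's formality of $\FM$ extends to
$\FM\rtimes S^1$. This identifies the map from $C_\bullet(\FM)$ to the
quotient with $\Ger\to\BV/\Delta$, where $\BV/\Delta$ is the homotopy
quotient of the Batalin--Vilkovisky operad by $\Delta$.

In \cite{kms} the operad $\BV/\Delta$ is obtained from $\BV$ by
adjoining unary operations $\phi_i$ of degree $2i$. It is shown there
that there is a quasi-isomorphism $\Hy\to\BV/\Delta$ expressing $\mu_n$
through the product and the $\phi_i$. Give $\Delta$ weight $1$, give
$\phi_i$ weight $i$, and let the weight in $\Hy$ be half the degree.
Then this quasi-isomorphism preserves weights. Lifting along it, we get
a weight-preserving morphism $\varphi':\Ger_\infty\to\Hy$ and a
factorization
\begin{equation}\label{factor}
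C_\bullet(\FM)\simeq\Ger_\infty\xrightarrow{\varphi'}\Hy
\xrightarrow{\rho}C_\bullet(\Mb_0)
\end{equation}
in the homotopy category. A generator of weight $j$ can have nonzero
image only if $n-2+j=2j$. Thus $\varphi'(\nu_n)=c_n\mu_n$ for some
constants $c_n$, and the other generators go to zero.

Apply the operadic bar construction to \eqref{factor}, with all trees
allowed. As in Lemma~\ref{bar}, the composite induces in arity $n$ the
map of Borel--Moore homology given by the projection
$\MM_{0,n+1}\times S^1\to\MM_{0,n+1}$. This map is onto. In degree
$2n-4$ the bar complex of $\Hy$ is spanned by $\mu_n$, since trees with
$r$ edges have degree at most $2n-4-r$. Also, compositions in $\Hy(n)$
have degree less than $2n-4$. It follows that $c_n\ne0$, and that
$\rho$ sends $\mu_n$ to a nonzero multiple of the fundamental class.
Hence $\rho$ is a quasi-isomorphism.

Rescaling $\Hy$ by arity and weight, we may assume $c_2=c_3=1$. Let
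$n\ge4$ and suppose $c_j=1$ for $j<n$. Both the $\mu_j$ and the
$c_j\mu_j$ satisfy the associativity relation with inputs $a,b,c$, a
set $S$ of $n-2$ further inputs, and output $0$. The difference of the
two relations is
\[
(c_n-1)(D_{ab}+D_{c0}-D_{bc}-D_{a0})=0\quad\text{in }H_\bullet(\Mb_{0,n+2}),
\]
where $D_{xy}$ is the divisor on which $x$ and $y$ collide. Split $S$
into nonempty sets $S'$ and $S''$. The boundary curve given by the
partition $\{a\}$, $\{b\}$, $\{c\}\cup S'$, $\{0\}\cup S''$ meets
$D_{ab}$ once and misses the other three divisors. So $c_n=1$.
\end{proof}

For an $A_\infty$-algebra $A$, let
$C(A,A)=\prod_{k\ge0}\Hom(A^{\otimes k},A)[-k]$ be its Hochschild
complex. The brace operad $\Br$ acts on it and has homology $\Ger$
\cite{kso}. Every quasi-isomorphism $\Ger_\infty\to\Br$ inducing the
identity on $\Ger$ is homotopic to one which is \emph{compatible with
twisting} \cite{dw}. For such a morphism, deforming $A$ by a
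Maurer--Cartan element twists the $\Ger_\infty$-structure on $C(A,A)$
by that element.

\begin{thm}\label{disks}
There is a quasi-isomorphism $\beta:\Ger_\infty\to\Br$, compatible with
twisting, such that $C_\bullet(\Db)$ is quasi-isomorphic to the dg
operad whose algebras are the triples consisting of
\begin{enumerate}
\item a dg hypercommutative algebra $V$,
\item an $A_\infty$-algebra $A$,
\item an $\infty$-morphism of $\Ger_\infty$-algebras
$\varphi^*V\rightsquigarrow\beta^*C(A,A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Steps 1--3 prove a form of Kontsevich's Swiss-cheese conjecture
\cite{kon}, known from \cite{dtt,tho}. We include the argument because
we need it without units and with a prescribed closed part.

1. Let $\OO$ be the quasi-free operad whose algebras are an
$A_\infty$-algebra $A$ and a chain map $V\to C(A,A)$. Its generators
are $m_k$, $k\ge2$, and the components $q_k$, $k\ge0$, of the map. It
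is the operad of cellular chains on the polytopes $K(0,k)$ and
$K(1,k)$ and their compositions, see \cite{kast}. For $l\ge1$ let
\[
\NN(l)=\prod_{k\ge0}\OO(l,k)[-k],
\]
with the Hochschild differential. These are the natural operations on
$C(A,A)$. Substituting the $k$th component of such an operation for a
vertex $q_k$ makes $\NN$ an operad and $\OO$ a relative operad over it.
The brace formulas give a morphism $\Br\to\NN$.

Call a quasi-free operad $R$ \emph{standard} if it is obtained from
$\OO$ by adding the closed part $\Ger_\infty$ and open generators
$u_k(w)$, $k\ge0$, depending linearly and equivariantly on a generator
$w$ of $\Ger_\infty$, with
\begin{equation}\label{standard}
du_k(w)=q_k\circ w+\cdots.
\end{equation}
Each omitted term must either have at least two open vertices or
contain no closed generator of the same arity as $w$. We claim that
$\OO\to R$ is a quasi-isomorphism on the open parts, and that the
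identity of $\OO$ extends to a morphism $\pi:R\to(\NN,\OO)$.

Filter by the number of open vertices, which is bounded in each arity.
The associated graded open part is freely generated by the $m_k$ and by
the complexes $M_k$ of trees whose only open vertex is $q_k$ or some
$u_k(w)$. In closed arity at least two, the trees with root $q_k$ form
a subcomplex of $M_k$. The component of the differential from the other
trees to this subcomplex is bijective, because it replaces $u_k(w)$ by
$q_k\circ w$ up to terms with more closed vertices. So the homology of
$M_k$ is spanned by $q_k$, which proves the first claim.

For the second, require $\pi(u_k(w))=0$ and $\pi(du_k(w))=0$. By
\eqref{standard} this determines the $k$th component of $\pi(w)$, by
induction on the arity of $w$ and then on $k$. The derivation
$\delta=d\pi-\pi d$ vanishes on $\OO$ and on $u_k(w)$. It anticommutes
with $d$, so it vanishes on $du_k(w)$. The same induction gives
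$\delta(w)=0$.

2. Extend $\OO$ and the quasi-isomorphism
$\Ger_\infty\to C_\bullet(\FM)$ of Proposition~\ref{closed} to a
minimal model $Q$ of $C_\bullet(K)$. Its open generators are the bar
homology groups, which are $H_\bullet(K(l,k),\partial)$ as in
Lemma~\ref{bar}. The quadratic part of its differential consists of the
boundary maps to the faces. The inclusion of the face
$K(1,k)\times\FM(l)$ into $K(l,k)$ is a homotopy equivalence. By
Lefschetz duality, the boundary map to this face is an isomorphism.
Hence $Q$ is standard, and $H_\bullet(\OO(l,k))=\Ger(l)$ for $l\ge1$.

Filter $\NN(l)$ by $k$. The first page has $\Ger(l)$ in each column,
and the differential out of the $k$th column is the alternating sum of
$k+2$ identity maps. Only the column $k=0$ survives. The filtration is
complete, so $\NN(l)\to\OO(l,0)$ is a quasi-isomorphism. It follows
that $\pi:Q\to(\NN,\OO)$ is a quasi-isomorphism in both colors.

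3. The cup product and the bracket are nonzero in
$H_\bullet(\NN)\cong\Ger$, since they act nontrivially on Hochschild
cohomology. So $\Br\to\NN$ is a quasi-isomorphism. Lift the closed part
of $\pi$, up to homotopy, to $\beta:\Ger_\infty\to\Br$. After rescaling
$\Ger_\infty$ and $\Hy$ by arity and weight, which preserves $\varphi$,
we may assume that $\beta$ induces the identity on $\Ger$. Then we may
also assume that it is compatible with twisting.

Let $S$ be the quasi-free operad whose algebras are a
$\Ger_\infty$-algebra $V$, an $A_\infty$-algebra $A$, and an
$\infty$-morphism $V\rightsquigarrow\beta^*C(A,A)$. It is standard, the
$u_k(w)$ being the higher components of the morphism. The identity
morphism of $C(A,A)$ gives a map $S\to(\NN,\OO)$, which is a
quasi-isomorphism by Step 1 and the choice of $\beta$. As $S$ is
cofibrant, we obtain a quasi-isomorphism $S\to C_\bullet(K)$ whose
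closed part is homotopic to that of Proposition~\ref{closed}.

4. For an operad $P$ under $\Ger_\infty$, let $S_P$ be the relative
operad over $P$ induced from $S$. The operad in the theorem is
$S_{\Hy}$. As a right $\Ger_\infty$-module, the open part of $S$ has a
filtration by free modules on complexes, finite in each arity. Hence
$P\mapsto S_P$ preserves quasi-isomorphisms. By
Proposition~\ref{closed}, $S_{\Hy}$ is quasi-isomorphic to $S_P$ for
$P=C_\bullet(\Mb_0)$.

The map $K\to\Db$ gives a morphism $S_P\to C_\bullet(\Db)$. It is a
quasi-isomorphism on the closed part and for $l=0$. For $l\ge1$, choose
a cycle in $S(1,k)$ representing a point of $K(1,k)$. Composition with
it is a quasi-isomorphism $\Ger_\infty(l)\to S(l,k)$ of cofibrant right
modules. It therefore induces quasi-isomorphisms $P(l)\to S_P(l,k)$.
The composite $P(l)\to C_\bullet(\Db(l,k))$ induces $\iota_*$, which is
an isomorphism by Proposition~\ref{retract}. So
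$S_P\to C_\bullet(\Db)$ is a quasi-isomorphism.
\end{proof}

\begin{df}
A \emph{homotopy $\Db$-algebra} is a triple as in Theorem~\ref{disks}.
Its \emph{disk correlators} are the operations $m_k$ and the components
$V^{\otimes l}\otimes A^{\otimes k}\to A$ of the underlying
$L_\infty$-morphism.
\end{df}

These are the open generators of $S$ of top degree $2l+k-2$. In bar
homology they correspond to the fundamental classes of the manifolds
$K(l,k)$, and so to those of $\Db(l,k)$. Their generating series is a
family of curved $A_\infty$-structures on $A$, parametrized by
$t\in V$.

\section{The open WDVV equations}

Let $V$ be a finite-dimensional ungraded hypercommutative algebra, for
example that of a formal Frobenius manifold. Let $c_{ab}^e(t)$ be the
structure constants of \eqref{product} in linear coordinates $t^a$. We
sum over repeated indices and write partial derivatives as subscripts.
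The \emph{open WDVV equations} for $F\in\nr[[t,s]]$ say that
$c_{ab}^eF_{ec}+F_{ab}F_{sc}$ is symmetric in $a,b,c$, and that
\begin{equation}\label{owdvv}
c_{ab}^eF_{es}+F_{ab}F_{ss}=F_{as}F_{bs}.
\end{equation}
Adding a multiple of $s$ to $F$, we may assume that $F_s(0,0)=0$.

We use cohomological degrees. Put $V$ in degree $2$, take a variable
$u$ of degree $2$, and multiply each $\mu_n$ by $u$. Then $V[u]$ is a
graded hypercommutative algebra over $\nr[u]$. Setting $u=1$ gives back
$V$, with the grading reduced modulo $2$.

Let $A=\Lambda[\theta]$ be the exterior algebra on a generator of
degree $1$, with product $m$. The complex $C(A,A)$ vanishes in negative
degrees. Its degree zero part is $\nr[[s]]$, where $s$ is the cochain
$\theta\mapsto1$, $1\mapsto0$, and powers are cup powers. Its
cohomology $G=\nr[[s]]\otimes\Lambda[\theta]$ is the Gerstenhaber
algebra of polyvector fields on the $s$-line, with
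$\theta=\pm\partial_s$.

\begin{thm}\label{wdvv}
Let $F$ satisfy \eqref{owdvv}, with $F_{ss}\ne0$ as a power series and
$F_s(0,0)=0$. Then $(V[u],A[u])$ is a homotopy $\Db$-algebra over
$\nr[u]$ whose disk correlators have generating series $m+uF_s(t,s)$.
\end{thm}

\begin{proof}
1. Let $\mathcal F$ be the completed free unital Gerstenhaber algebra
on the $t^a$, taken in degree zero. By Koszul duality, the
$\Ger_\infty$-structure on $\varphi^*V[u]$ is the differential
\begin{equation}\label{dual}
dt^e=-\tfrac u2\,c_{ab}^e(t)\{t^a,t^b\}
\end{equation}
on $\mathcal F[u]$. An $\infty$-morphism from $\varphi^*V[u]$ to a dg
Gerstenhaber algebra is a Maurer--Cartan element in the completed
tensor product of that algebra with the augmentation ideal of
$\mathcal F$.

Put $\lambda=F_s$ and $\eta=\pm\frac12F_{ab}\{t^a,t^b\}$, and consider
\[
\Psi=u(\lambda+\eta\theta)\in(\mathcal F\,\widehat\otimes\,G)[u].
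\]
Write $R=d\Psi+\frac12\{\Psi,\Psi\}$ as $R_0+R_1\theta$. For one choice
of the sign in $\eta$,
\[
R_0=\tfrac{u^2}2\bigl(\lambda_a\lambda_b-c_{ab}^e\lambda_e
-F_{ab}\lambda_s\bigr)\{t^a,t^b\},
\]
which is zero by \eqref{owdvv}. The part of the Bianchi identity
$dR+\{\Psi,R\}=0$ without $\theta$ then reads $u\lambda_sR_1=0$. Since
$\mathcal F[[s]]$ is a product of copies of the domain $\nr[[t,s]]$ and
$\lambda_s\ne0$, we get $R_1=0$.

Let $\lambda_0=\lambda(0,s)$. We have shown that $\Psi-u\lambda_0$
defines an $\infty$-morphism
\begin{equation}\label{first}
\varphi^*V[u]\rightsquigarrow(G[u],\{u\lambda_0,\,\cdot\,\}).
\end{equation}
Its $L_\infty$ part is the part without brackets,
$u(\lambda-\lambda_0)$.

2. By Tamarkin's theorem, see \cite{hin}, the Gerstenhaber algebra of
polynomial polyvector fields is intrinsically formal: every
$\Ger_\infty$-algebra with this cohomology is quasi-isomorphic to it.
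Apply this to the direct sum version of $\beta^*C(A,A)$. Everything is
graded by the number of $\theta$'s in the input minus the number in the
output. The obstruction theory respects this grading, so the
quasi-isomorphism may be chosen homogeneous. It then extends to the
completions, giving $T:G\rightsquigarrow\beta^*C(A,A)$, with linear
part inducing the identity on cohomology.

The $r$th $L_\infty$ component of $T$ sends functions of $s$ to degree
$2-2r$, so it vanishes on them for $r\ge2$. Thus $T$ takes the
Maurer--Cartan elements $u\lambda_0$ and $u\lambda$ to themselves.
Twist $T$ by $u\lambda_0$. All sums are finite because $C(A,A)$ has no
negative part. Since $\beta$ is compatible with twisting, the result is
an $\infty$-morphism from the target of \eqref{first} to the Hochschild
complex of the $A_\infty$-algebra $(A[u],m+u\lambda_0)$. This algebra
is not curved, as $\lambda_0(0)=0$. The composite with \eqref{first}
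has $L_\infty$ part $u(\lambda-\lambda_0)$, and so gives the required
homotopy $\Db$-algebra.
\end{proof}

\begin{rem}
Formula \eqref{dual} is invariant under nonlinear changes of the
coordinates $t^a$, if $c_{ab}^e$ transforms as a tensor. So
$\varphi^*V$ depends only on the F-manifold \cite{hm} underlying $V$,
and a formal pointed map with multiplicative differential induces an
$\infty$-morphism, as in \cite{mer}. By Theorem~\ref{disks}, open
sectors can be pulled back along such maps. In particular, two
Frobenius manifolds with the same underlying F-manifold have the same
open sectors over the operad of stable disks.
\end{rem}

\end{document}
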